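\documentclass{article}
\usepackage{natbib}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\f}{\mathbf{f}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\title{Exactly Fair and Efficient Online Allocations\\ for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divisible resources arrive one at a time and must be shared on arrival among $n$ agents with normalized valuations. Known algorithms either give every agent her full fair share and have only polynomial efficiency guarantees, or obtain much better efficiency by giving up part of the fair share. We show that one can have both. Our main result turns \emph{any} online algorithm into one that satisfies fair-share exactly and keeps, on every instance, a constant fraction of the original Nash social welfare. The same construction gives a fair-share algorithm that is within a constant factor of the Pareto frontier and within $O(\log n)$ of the optimal Nash social welfare. We also determine the cost of exact fairness for groups: the best approximation to the core is $\Theta(\log^2 n)$, compared to $\Theta(\log n)$ when the fair share is relaxed by a constant factor. Our algorithms extend to public decisions and to submodular valuations.
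\end{abstract}

\section{Introduction}\label{sec:intro}

We study how to share a stream of divisible items among $n$ agents. In each of $T$ rounds one item appears, the agents' values for it are revealed, and it must be divided before the next item is seen. The values are chosen by an adversary, subject only to a normalization: the values of each agent add up to $1$. The outcome should satisfy \emph{fair-share} (also called proportionality), meaning that every agent ends with utility at least $1/n$. Subject to this, it should be as efficient as possible.

This problem was posed by \citet{GPT21}. They observed that without normalization there is essentially no alternative to splitting every item equally. With normalization, they obtained a fair-share algorithm for two agents that guarantees $91.6\%$ of the optimal social welfare. For $n$ agents they showed that dividing each item in proportion to the values approximates the social welfare within $O(\sqrt n)$. This is optimal, but only because fair-share and social welfare conflict even offline~\citep{CKKK12}.

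There is no such conflict for the standard efficiency notions of fair division. Offline, the allocation that maximizes the Nash social welfare satisfies fair-share, is Pareto efficient, and lies in the core. Measured against these benchmarks the proportional algorithm does poorly: there are instances in which \emph{every} agent could be made $\Omega(\sqrt n)$ times better off~\citep{BGGJ22}.

Later work obtained far better efficiency by relaxing fairness~\citep{BGGJ22,BKM22,BGHJMS23,HLSW25}. The common method is to split a $1-\eps$ fraction of every item equally and to optimize with the rest. This guarantees each agent $(1-\eps)/n$ and approximates the Nash social welfare within $O(\eps^{-1}\log n)$. But an agent may now be worse off than under equal division, and as $\eps\to0$ the method degenerates to equal division itself. The obstacle is real. If the agents happen to be identical, their fair shares use up every item, so an exactly fair algorithm cannot reserve any part of the resources in advance. We show that it can \emph{earn} such a part as it goes, and quickly enough to be efficient.

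\subsection{Our results and techniques}

Our main result is that exact fair-share can be added to any online algorithm at a constant cost (Theorem~\ref{thm:main}). Given an algorithm $\mathcal A$, we construct an online algorithm that always satisfies fair-share and has two further properties on every instance. First, for every $K$, fewer than $4n/K$ agents lose more than a factor $K$ relative to $\mathcal A$. Second, the Nash social welfare drops by a factor of at most $2+2e<7.44$. The algorithm $\mathcal A$ may use randomness, samples or predictions. Hence, in any arrival model with normalized values, the optimal approximations to the Nash social welfare with and without fair-share are within a constant factor of each other.

We then turn to absolute guarantees. For every $n$ we give a fair-share algorithm that is within a factor $4$ of the Pareto frontier (Theorem~\ref{thm:pareto}). We give another that approximates the Nash social welfare within $2e(1+\ln n)$ and the core within $O(\log^2 n)$ (Theorem~\ref{thm:nash}). One algorithm achieves all three guarantees up to a factor $2$ (Corollary~\ref{cor:all}). To our knowledge, no bound below $\sqrt n$ was known under exact fair-share for any of the three. The Nash bound has the same order as the best known bound with no fairness constraint, which is optimal up to a doubly logarithmic factor~\citep{HLSW25}.

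The second logarithm for the core is necessary. More precisely, if every agent must receive $(1-\eps)/n$, where $0\le\eps\le1/4$, then the optimal approximation to the core is
\[
\Theta\Big(\log n\cdot\log\frac{1}{\max\{\eps,1/n\}}\Big)
\]
(Theorems~\ref{thm:nash} and~\ref{thm:lower}). Thus exact fairness costs a constant factor for the Nash social welfare, but a logarithmic factor for the core.

All the positive results come from one modification of the proportional algorithm. We run it only among the agents who have not yet collected $1/n$, and we add a \emph{reserve price} equal to half of the highest value among them. We show that once $k$ agents have collected their share, a $k/(2n)$ fraction of every later item can be used in any way at all. The reserve price ensures that little is lost while waiting for this: no allocation can give the agents more than $2$ in total from the items that arrive before their own shares are complete.

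These arguments use only convexity. They therefore apply whenever each round offers a convex set of utility vectors, which includes public decisions and matching markets. We conclude with two consequences: nearly tight bounds for all generalized means of the utilities, and an extension to submodular valuations. We do not determine the optimal constant for Pareto efficiency. In the general convex model it lies between $2$ and $4$ for large $n$.

\section{Related Work}

The closest work is that of \citet{GPT21}. We use their doomsday condition in our lower bounds, and their device of splitting a round at a critical point in our algorithm. \citet{BMS22} study the related problem of dividing a random object. They prove that the proportional rule satisfies fair-share using the Cauchy--Schwarz inequality, which we also do, and they introduce the \emph{top-heavy} rules, which hand the highest-value agent whatever fair-share does not require. Those rules are non-adaptive, and they too lose $\Omega(\sqrt n)$ on the example of \citet{BGGJ22}.

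The set-aside method and the $O(\log n)$ bound for the Nash social welfare are due to \citet{BGGJ22}. \citet{BKM22} and \citet{HLSW25} treat generalized means, and \citet{BGHJMS23} treat public goods, proportional fairness and the core. None of these guarantees a full fair share. The greedy rule and logarithmic potential in Theorem~\ref{thm:nash} come from this line of work. So does the idea, used inside each phase of Theorem~\ref{thm:lower}, of raising values geometrically while eliminating agents.

For indivisible items without normalization, \citet{ZP20} show that fairness and efficiency are incompatible against an adversary. With normalization, \citet{NPT25} achieve proportionality up to one item by serving the highest-value agent who is not yet satisfied. We borrow the idea of retiring satisfied agents and charging each round to the total utility handed out. \citet{Chen26} separates exact from approximate proportionality in that model when the totals are only predicted. Finally, fair-share for public decisions was introduced by \citet{CFS17}; see \citet{FMS18} for the core and \citet{FZC17} for the online setting.

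\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents and there are $T$ rounds. In round $t$ the algorithm learns a nonempty compact convex set $F_t\subseteq\mathbb R^n_{\ge0}$ of feasible utility vectors and irrevocably picks $\f_t\in F_t$. An \emph{outcome} is a sequence $\f=(\f_1,\dots,\f_T)$ with $\f_t\in F_t$, and it gives agent $i$ the utility $u_i(\f)=\sum_t f_{it}$. Let $v_{it}$ be the largest utility that a vector in $F_t$ gives to agent $i$. The valuations are \emph{normalized}: $\sum_t v_{it}=1$ for all $i$.

The problem of Section~\ref{sec:intro} is the special case
\[
F_t=\Big\{(v_{it}x_i)_{i\in N}:\ x_i\ge0,\ \textstyle\sum_i x_i\le1\Big\},
\]
which we call the \emph{item model}. Lotteries over public alternatives or over matchings give other examples. Our algorithms are deterministic and do not know $T$. Our negative results hold even if $T$ is known, and they cover randomized algorithms evaluated by expected utilities, since such an algorithm can be replaced by its expectation.

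An outcome $\f$ satisfies \emph{$(1-\eps)$-fair-share} if $u_i(\f)\ge(1-\eps)/n$ for all $i$, and \emph{fair-share} if this holds with $\eps=0$. Its \emph{Nash social welfare} is $NSW(\f)=(\prod_i u_i(\f))^{1/n}$. We write approximation factors as numbers $\alpha\ge1$. The outcome $\f$
\begin{itemize}
\item is \emph{$\alpha$-Pareto efficient} if no outcome $\z$ has $u_i(\z)>\alpha u_i(\f)$ for all $i$;
\item is in the \emph{$\alpha$-core} if there is no nonempty $S\subseteq N$ and outcome $\z$ with $\frac{|S|}{n}u_i(\z)>\alpha u_i(\f)$ for all $i\in S$;
\item is \emph{$\alpha$-proportionally fair} if $\frac1n\sum_i u_i(\z)/u_i(\f)\le\alpha$ for every outcome $\z$.
\end{itemize}
Summing over $S$ shows that an $\alpha$-proportionally fair outcome is in the $\alpha$-core. An algorithm has one of these properties if all of its outcomes do. The benchmark $\z$ is never required to be online or fair. We write $H_n=\sum_{k=1}^n 1/k$.

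\section{Reserve-Proportional Algorithms}\label{sec:reserve}

We now define the family of \emph{reserve-proportional} algorithms. Each agent has a \emph{credit}, initially $0$. She is \emph{active} while her credit is below $1/n$ and \emph{satisfied} afterwards. Let $A_t$ be the set of agents who are active at the start of round $t$, let $k_t=n-|A_t|$, and let
\[
\sigma_t=\frac{k_t}{2n}.
\]
Round $t$ proceeds as follows.
\begin{enumerate}
\item Let $\mathbf g_t\in F_t$ maximize the total utility of the active agents, and let $V_t$ be this maximum. For $i\in A_t$, let $\mathbf d^i_t\in F_t$ be a vector that gives agent $i$ utility $v_{it}$.
\item Set the \emph{price} and the weights
\[
p_t=\max\Big\{\frac{V_t}{2},\ \frac{\sum_{i\in A_t}v_{it}}{n(1-\sigma_t)}\Big\},\qquad
x_{it}=\frac{v_{it}}{np_t}\ \ (i\in A_t),\qquad
x_{0t}=1-\sigma_t-\sum_{i\in A_t}x_{it}.
\]
If $p_t=0$, then $v_{it}=0$ for all $i\in A_t$, and we set $x_{it}=0$.
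\item Let $\mathbf b_t=x_{0t}\mathbf g_t+\sum_{i\in A_t}x_{it}\mathbf d^i_t$, and add $b_{it}$ to the credit of each $i\in A_t$.
\item Make a \emph{free choice} $\y_t\in F_t$ and output $\f_t=\mathbf b_t+\sigma_t\y_t$.
\end{enumerate}
The choice of $p_t$ ensures that $x_{0t}\ge0$, so $\f_t$ is a convex combination of points of $F_t$. The members of the family differ only in their free choices.

In the item model, $V_t$ is the highest value of an active agent. A $1-\sigma_t$ fraction of the item is sold to the active agents, who bid $v_{it}/n$, with reserve price $V_t/2$. Whatever is left unsold goes to the highest bidder.

We make sure that no credit overshoots $1/n$. If one would, let $\lambda\in(0,1)$ be the largest number such that adding $\lambda b_{it}$ keeps all credits at most $1/n$, and treat the round as two rounds with feasible sets $\lambda F_t$ and $(1-\lambda)F_t$. Scaling does not change the weights, so some agent becomes satisfied exactly at the end of the first of these. The second may be split again, but there are at most $n$ splits in total. By convexity, the vectors chosen in the pieces add up to a point of $F_t$. Conversely, any $\z_t\in F_t$ can be split as $\lambda\z_t+(1-\lambda)\z_t$ without changing any utility. From now on, rounds refer to this refined instance.

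Our main result concerns the member of the family whose free choices copy another algorithm.

\begin{theorem}\label{thm:main}
Let $\mathcal A$ be any online algorithm, and let $\y$ be its outcome. The reserve-proportional algorithm with free choices $\y_t$ satisfies fair-share. On every instance, its outcome $\f$ has the following properties.
\begin{enumerate}
\item For every $K>0$, fewer than $4n/K$ agents have $u_i(\y)>K u_i(\f)$.
\item $NSW(\y)\le(2+2e)\,NSW(\f)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from the next lemma, which holds for the whole family.

\begin{lemma}\label{lem:key}
In every reserve-proportional algorithm, every agent eventually becomes satisfied. Number the agents in the order in which this happens, breaking ties in a fixed way, and let $\tau_i$ be the last round in which agent $i$ is active. For an outcome $\z$, let $a_i(\z)=\sum_{t\le\tau_i}z_{it}$. Then:
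\begin{enumerate}
\item[(a)] $u_i(\f)\ge\frac1n+\sum_t\sigma_t y_{it}$ for every agent $i$;
\item[(b)] $\sigma_t\ge\frac{i}{2n}$ for every $t>\tau_i$;
\item[(c)] $\sum_i a_i(\z)\le2$ for every outcome $\z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the credit handed out in a round covers its price.

\begin{claim}\label{claim:price}
In every round, $\sum_{i\in A_t}b_{it}\ge p_t$.
\end{claim}

\begin{proof}
Assume $p_t>0$. Since $s^2\ge2s-1$ for all $s$, every $i\in A_t$ has
\[
x_{it}v_{it}=\frac{p_t}{n}\Big(\frac{v_{it}}{p_t}\Big)^2\ge p_t\Big(2x_{it}-\frac1n\Big).
\]
If $p_t>V_t/2$, then $x_{0t}=0$, so in all cases $x_{0t}V_t=2p_tx_{0t}$. All utilities are non-negative, and therefore
\[
\sum_{i\in A_t}b_{it}\ \ge\ x_{0t}V_t+\sum_{i\in A_t}x_{it}v_{it}\ \ge\ p_t\Big(2(1-\sigma_t)-\frac{n-k_t}{n}\Big)=p_t.\qedhere
\]
\end{proof}

No credit exceeds $1/n$, so Claim~\ref{claim:price} gives $\sum_t p_t\le1$. Suppose that some agent $i$ is never satisfied. Then the credits add up to less than $1$, so $\sum_t p_t<1$. Her value is zero in every round with $p_t=0$. By the Cauchy--Schwarz inequality, her final credit is at least
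\[
\sum_{t:\,p_t>0}\frac{v_{it}^2}{np_t}\ \ge\ \frac{(\sum_t v_{it})^2}{n\sum_t p_t}\ >\ \frac1n,
\]
a contradiction. Hence every agent is satisfied and $\sum_t b_{it}\ge1/n$, which gives (a). After round $\tau_i$ at least $i$ agents are satisfied, which gives (b). Finally,
\[
\sum_i a_i(\z)=\sum_t\sum_{i\in A_t}z_{it}\le\sum_t V_t\le2\sum_t p_t\le2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fair-share follows from Lemma~\ref{lem:key}(a). Write $a_i=a_i(\y)$. By parts (a) and (b),
\[
u_i(\y)=a_i+\sum_{t>\tau_i}y_{it}\ \le\ (na_i)\cdot\frac1n+\frac{2n}{i}\Big(u_i(\f)-\frac1n\Big),
\]
and hence
\begin{equation}\label{eq:ratio}
\frac{u_i(\y)}{u_i(\f)}\le\max\Big\{na_i,\ \frac{2n}{i}\Big\}.
\end{equation}
By part (c), fewer than $2n/K$ agents have $na_i>K$. Also, fewer than $2n/K$ agents have $2n/i>K$. This proves the first property.

For the second, let $j$ be the number of agents with $na_i>2n/i$. By part (c) and the AM--GM inequality, their terms in~\eqref{eq:ratio} have product at most $(2n/j)^j$. The other terms have product at most $(2n)^{n-j}/(n-j)!\le(2en/(n-j))^{n-j}$. Let $\theta=j/n$, and omit any factor whose exponent is zero. The weighted AM--GM inequality gives
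\[
\frac{NSW(\y)}{NSW(\f)}\le\Big(\frac2\theta\Big)^{\theta}\Big(\frac{2e}{1-\theta}\Big)^{1-\theta}\le2+2e.\qedhere
\]
\end{proof}

\section{Efficient Fair-Share Algorithms}\label{sec:efficient}

We now design the free choices directly. Throughout this section, agents are numbered as in Lemma~\ref{lem:key}. Our first algorithm waits until half of the agents are satisfied and then works for the other half.

\begin{theorem}\label{thm:pareto}
There is a $4$-Pareto efficient online algorithm that satisfies fair-share. Moreover, on every instance there is a set $S$ of at least $n/2$ agents such that its outcome $\f$ has $\sum_{i\in S}u_i(\z)\le4\sum_{i\in S}u_i(\f)$ for every outcome $\z$.
\end{theorem}

\begin{proof}
Let $h=\lceil n/2\rceil$ and $S=\{h,\dots,n\}$, so $|S|\ge n/2$. The set $S$ is known at the end of round $\tau_h$. Until then the free choices are arbitrary. Afterwards, $\y_t$ maximizes the total utility of $S$ over $F_t$.

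Every agent of $S$ is active through round $\tau_h$, and $\sigma_t\ge1/4$ in all later rounds. By Lemma~\ref{lem:key},
\[
\sum_{i\in S}u_i(\z)\ \le\ 2+\sum_{t>\tau_h}\sum_{i\in S}y_{it}\ \le\ 4\Big(\frac{|S|}{n}+\sum_{t>\tau_h}\sigma_t\sum_{i\in S}y_{it}\Big)\ \le\ 4\sum_{i\in S}u_i(\f).
\]
In particular, $\z$ cannot improve every agent by a factor larger than $4$.
\end{proof}

\subsection{Nash social welfare and the core}

Our second algorithm uses the free choices to maximize, greedily, the Nash social welfare of the \emph{satisfied} agents. Restricting attention to them is what allows us to bound the loss in the early rounds, when $\sigma_t$ is small. We include a parameter $\eps$ in order to obtain the whole trade-off between fairness and the core.

\begin{theorem}\label{thm:nash}
Let $0\le\eps\le1/4$ and $\Lambda=\ln\frac{n}{1-\eps}$. There is an online algorithm that satisfies $(1-\eps)$-fair-share, approximates the optimal Nash social welfare within $2e(\frac{1}{1-\eps}+\Lambda)$, and is $\alpha$-proportionally fair for
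\[
\alpha=\frac{2}{1-\eps}+2\Lambda\min\Big\{H_n,\ \ln\Big(1+\frac1\eps\Big)\Big\}.
\]
For $\eps=0$, the two factors are $2e(1+\ln n)$ and $2+2H_n\ln n$.
\end{theorem}

\begin{proof}
Compute the credits and the vectors $\mathbf b_t$ as in Section~\ref{sec:reserve}, but output
\[
\f_t=(1-\eps)\mathbf b_t+w_t\y_t,\qquad\text{where } w_t=\eps+(1-\eps)\sigma_t.
\]
This is feasible and satisfies $(1-\eps)$-fair-share. The vectors $\mathbf b_t$ are unchanged, so parts (b) and (c) of Lemma~\ref{lem:key} still hold. For $t\ge\tau_i$, let
\[
U_{it}=\frac{1-\eps}{n}+\sum_{\tau_i<s\le t}w_sy_{is},
\]
and note that $U_{it}\le u_i(\f)\le1$. We choose $\y_t\in F_t$ to maximize $\sum_{i\notin A_t}\ln(U_{i,t-1}+w_ty_{it})$. Let $\pi_t=\sum_{i\notin A_t}y_{it}/U_{it}$.

\begin{claim}\label{claim:greedy}
Every $\z_t\in F_t$ has $\sum_{i\notin A_t}z_{it}/U_{it}\le\pi_t$. Also, $\sum_{t:\,k_t\le k}w_t\pi_t\le k\Lambda$ for every $k\le n$.
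\end{claim}

\begin{proof}
If $k_t=0$, both sides of the first inequality are zero. Otherwise $w_t>0$, and it is the first-order optimality condition for $\y_t$ over the convex set $F_t$. For the second inequality,
\[
w_t\pi_t=\sum_{i\notin A_t}\Big(1-\frac{U_{i,t-1}}{U_{it}}\Big)\le\sum_{i\notin A_t}\ln\frac{U_{it}}{U_{i,t-1}}.
\]
The rounds with $k_t\le k$ involve only agents $1,\dots,k$, and each agent's terms telescope to at most $\Lambda$.
\end{proof}

Fix an outcome $\z$ and let $R_i=u_i(\z)/u_i(\f)$. Separating the rounds at $\tau_i$ gives
\begin{equation}\label{eq:R}
R_i\le\frac{n\,a_i(\z)}{1-\eps}+\sum_{t>\tau_i}\frac{z_{it}}{U_{it}}.
\end{equation}

\paragraph{Nash social welfare.}
For $t>\tau_i$ we have $i/n\le2\sigma_t\le2w_t$. Multiply~\eqref{eq:R} by $i/n\le 1$ and average over the agents. Lemma~\ref{lem:key}(c) and Claim~\ref{claim:greedy} give
\begin{equation}\label{eq:weighted}
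\frac1n\sum_i\frac in R_i\ \le\ \frac{2}{1-\eps}+\frac2n\sum_t w_t\pi_t\ \le\ \frac{2}{1-\eps}+2\Lambda.
\end{equation}
By the AM--GM inequality and $n!\ge(n/e)^n$, the left side is at least $NSW(\z)/(e\cdot NSW(\f))$.

\paragraph{Proportional fairness.}
Let $\omega_k=\eps+(1-\eps)k/(2n)$ be the value of $w_t$ when $k_t=k$. It is increasing in $k$, and $\omega_k\ge(k+\eps n)/(2n)$. With the convention $1/\omega_{n+1}=0$, summation by parts and Claim~\ref{claim:greedy} give
\[
\sum_t\pi_t=\sum_{k=1}^n\Big(\frac1{\omega_k}-\frac1{\omega_{k+1}}\Big)\sum_{t:\,k_t\le k}w_t\pi_t
\ \le\ \Lambda\sum_{k=1}^n\frac1{\omega_k}\ \le\ 2n\Lambda\sum_{k=1}^n\frac{1}{k+\eps n}.
\]
The last sum is at most $H_n$, and comparison with an integral shows that it is at most $\ln(1+1/\eps)$. Finally, summing~\eqref{eq:R} gives $\sum_iR_i\le\frac{2n}{1-\eps}+\sum_t\pi_t\le\alpha n$.
\end{proof}

The average of two fair-share outcomes satisfies fair-share, and it gives each agent at least half of her utility in either one. Averaging the algorithms of Theorems~\ref{thm:pareto} and~\ref{thm:nash}, with $\eps=0$, therefore yields the following.

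\begin{corollary}\label{cor:all}
There is one online algorithm that satisfies fair-share, is $8$-Pareto efficient, approximates the optimal Nash social welfare within $4e(1+\ln n)$, and is in the $(4+4H_n\ln n)$-core.
\end{corollary}

\section{Limitations of Fair-Share Algorithms}\label{sec:lower}

We complement these results by showing that the bound for the core is optimal for every $\eps$. The proof uses the following form of the doomsday condition of \citet{GPT21}. At any point in time, the \emph{deficit} $D_i$ of agent $i$ is $(1-\eps)/n$ minus her utility so far. It may be negative.

\begin{lemma}\label{lem:doomsday}
Suppose that an online algorithm satisfies $(1-\eps)$-fair-share, that at least one round remains, and that all agents in a set $C$ have the same remaining value $r$. Then $\sum_{i\in C}\max\{D_i,0\}\le r$.
\end{lemma}

\begin{proof}
The adversary could place all the remaining value of every agent on the next item, and make any further items worthless. The agents of $C$ would then gain at most $r$ in total.
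\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all $0\le\eps\le1/4$. In the item model, no online algorithm that satisfies $(1-\eps)$-fair-share is in the $\alpha$-core for
\[
\alpha=c\cdot\log n\cdot\log\frac{1}{\max\{\eps,1/n\}}.
\]
In particular, every fair-share algorithm loses $\Omega(\log^2n)$, both for the core and for proportional fairness.
\end{theorem}

The instance has a large \emph{crowd} of identical agents, whose fair shares use up almost all of every item. In each phase, some agents leave the crowd and compete for what little is left. They lose one logarithmic factor because the algorithm cannot tell which of them will stop seeing valuable items. The number of such agents grows quickly enough that savings from earlier phases do not help, so every phase contributes equally to a blocking coalition.

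\begin{proof}
Let
\[
L=\Big\lfloor\frac{\log_2n}{10}\Big\rfloor,\qquad J=\min\Big\{L,\Big\lfloor\log_4\frac1\eps\Big\rfloor\Big\},\qquad m=2L4^J,\qquad G=\Big\lfloor\frac{n}{16L\,16^J}\Big\rfloor,
\]
with $J=L$ if $\eps=0$. For $j=1,\dots,J$, let $G_j=4^jG$, $n_j=mG_j$ and $r_j=2^{1-j}$. We have $J\ge1$ and $16^J\le n^{0.4}$. So, for all $n$ above an absolute constant, $G\ge n/(32L\,16^J)$ and
\begin{equation}\label{eq:params}
\sum_{j=1}^J n_j\le\frac n4,\qquad n_1\ge\frac{n}{4\cdot4^J}\ge\frac{\eps n}{4},\qquad G^2\ge2^Ln.
\end{equation}
It suffices to find a coalition that can improve by a factor $JL/776$.

\paragraph{The instance.}
There are $J$ phases, followed by one final item. Initially all agents are in the crowd. At the start of phase $j$, every crowd member has remaining value $r_j$, and the adversary removes $n_j$ agents from the crowd. Each of them has deficit at most $4r_j/n$ and utility so far at most $4/n$.

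Such agents exist. By~\eqref{eq:params}, the crowd has at least $3n/4$ members. By Lemma~\ref{lem:doomsday}, fewer than $n/4$ of them have a larger deficit. They have had identical values so far, so their total utility is at most $1$, and fewer than $n/4$ have a larger utility. This leaves at least $n/4\ge n_j$ candidates.

The removed agents are divided into $G_j$ groups of size $m$. For each group in turn, $L$ items arrive, with \emph{levels} $\ell=1,\dots,L$. The item $s$ of level $\ell$ has value
\begin{itemize}
\item $\delta_j=r_j/(2G_jL)$ for every crowd member,
\item $\theta_s=2^{\ell-L-j}$ for every \emph{unmarked} member of its group, and
\item $0$ for everybody else.
\end{itemize}
After $s$ is allocated, the adversary \emph{marks} $4^{J-j}$ unmarked members of the group, choosing those with the least utility from the group's items. At least $m-L4^J=m/2$ members of each group are never marked.

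The crowd sees value $r_j/2$ in phase $j$, and a removed agent sees less than $r_j$. The final item carries the remaining value of every agent, so the instance is normalized.

\paragraph{The crowd takes almost everything.}
Let $X_s$ be the fraction of item $s$ that is not given to the crowd.

\begin{claim}\label{claim:crowd}
The average of $X_s$ over the items of phase $j$ is at most $24n_j/n$.
\end{claim}

\begin{proof}
Let $Z$ be the common remaining value of the crowd members minus the sum of their deficits. Initially $Z=\eps$. Removing an agent in phase $j'$ increases $Z$ by at most $4r_{j'}/n$, and an item $s$ of phase $j'$ decreases $Z$ by $\delta_{j'}X_s$. By Lemma~\ref{lem:doomsday}, $Z\ge0$ at the end of phase $j$. The product $n_jr_j$ doubles from one phase to the next, and $\eps\le4n_1r_1/n$ by~\eqref{eq:params}. Hence
\[
\delta_j\sum_{s\text{ in phase }j}X_s\ \le\ \eps+\sum_{j'\le j}\frac{4n_{j'}r_{j'}}{n}\ \le\ \frac{12n_jr_j}{n}.
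\]
The phase has $G_jL$ items, and $\delta_jG_jL=r_j/2$.
\end{proof}

\paragraph{Many marked agents receive little.}
For an item $s$ of phase $j$, let $Y_s=\sum_{s'}\theta_{s'}X_{s'}/\theta_s$, where $s'$ ranges over the items of the same group up to and including $s$. The values $\theta_{s'}$ double with each level, so the average of $Y_s$ over the phase is at most twice that of $X_s$. Call $s$ \emph{good} if $Y_s\le96n_j/n$. By Claim~\ref{claim:crowd} and Markov's inequality, at least half of the items of each phase are good.

Consider an agent who is marked at a good item $s$ of phase $j$. At that time, her group has gained at most $\theta_sY_s$ from its items, and at least $m/2$ members have each gained at least as much as she has. Her own gain is therefore at most $2\theta_sY_s/m\le192\,\theta_sG_j/n$. She has no value for any later item except the final one.

Every phase marks the same number of agents, namely $M=G_jL4^{J-j}=GL4^J$. So at least $JM/2$ agents are marked at good items. Fewer than $JM/4$ agents receive more than a $4/(JM)$ fraction of the final item. Discarding them leaves a set $S$ with $|S|\ge JM/4$.

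Let $i\in S$ be marked at item $s$ of phase $j$. We have $\theta_sG_j\ge4G/2^L$. By~\eqref{eq:params}, this gives $\theta_sG_j\ge4$ and $JM\theta_sG_j\ge4n$. Her utility in the algorithm's outcome $\f$ is thus
\[
u_i(\f)\ \le\ \frac4n+\frac{192\,\theta_sG_j}{n}+\frac{4}{JM}\ \le\ \frac{194\,\theta_sG_j}{n}.
\]

\paragraph{The blocking coalition.}
Let $\z$ split every item of every phase equally among the agents marked at that item. For the same agent $i$,
\[
\frac{|S|}{n}\,u_i(\z)\ \ge\ \frac{JGL4^J}{4n}\cdot\frac{\theta_s}{4^{J-j}}\ =\ \frac{JL}{4}\cdot\frac{\theta_sG_j}{n}\ \ge\ \frac{JL}{776}\,u_i(\f).\qedhere
\]
\end{proof}

The first part of Theorem~\ref{thm:main} is tight up to a constant factor, and Theorem~\ref{thm:pareto} is tight up to a factor $2$ in the general model. The proof is in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:tight}
\begin{enumerate}
\item[(a)] Let $K\ge1$ be such that $n/(2K)$ is an integer. In the item model, there is an instance and an outcome $\y$ such that every fair-share outcome $\f$ has $u_i(\y)\ge Ku_i(\f)$ for at least $n/(4K)$ agents.
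\item[(b)] In the general model with $n$ even, no fair-share online algorithm is $\alpha$-Pareto efficient for any $\alpha<(2\sqrt n-2)/(\sqrt n+2)$.
\end{enumerate}
\end{proposition}

\section{Other Objectives and Valuations}\label{sec:other}

We close with two consequences, whose proofs are in Appendix~\ref{app:other}. For $q\le1$ with $q\ne0$, the \emph{$q$-mean welfare} is $(\frac1n\sum_iu_i^q)^{1/q}$. For $q=1$ it is the social welfare divided by $n$, and for $q=-\infty$ it is the minimum utility, in which case we read $|q|/(1+|q|)$ as $1$.

\begin{theorem}\label{thm:means}
The fair-share algorithm of Theorem~\ref{thm:nash} approximates the optimal $q$-mean welfare within $O(n^{|q|/(1+|q|)}\log^2n)$, simultaneously for all $q$. For every fixed $q$, every fair-share online algorithm loses $\Omega(n^{|q|/(1+|q|)})$, even in the item model.
\end{theorem}

For $q=1$, this lower bound is the known $\sqrt n$ price of fairness. For $q<-1$, it is polynomially larger than the $\tilde O(\sqrt n)$ ratio that is achievable without fair-share~\citep{BKM22,HLSW25}. So the constant loss in Theorem~\ref{thm:main} cannot be extended to these objectives.

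Finally, additivity across rounds is not essential. Call $\phi:[0,1]^T\to[0,1]$ a \emph{normalized submodular valuation} if it is continuous and non-decreasing, $\phi(\mathbf 0)=0$, $\phi(\mathbf 1)=1$, and
\[
\phi(\mathbf x+\delta\mathbf e_t)-\phi(\mathbf x)\ge\phi(\mathbf x'+\delta\mathbf e_t)-\phi(\mathbf x')
\]
whenever $\mathbf x\le\mathbf x'$, $\delta\ge0$ and all four points lie in $[0,1]^T$. Here $\mathbf e_t$ is the $t$-th unit vector. Examples include budget-additive valuations and multilinear extensions of monotone submodular set functions, after scaling. In round $t$, the algorithm can evaluate each valuation on bundles of the first $t$ items.

\begin{theorem}\label{thm:submodular}
For divisible items and normalized submodular valuations, there is a fair-share online algorithm that is $5$-Pareto efficient. There is also one that approximates the optimal Nash social welfare within $e(3+2\ln n)$ and is $(3+2H_n\ln n)$-proportionally fair.
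\end{theorem}

\appendix

\section{Proofs missing from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
(a) We use the price-of-fairness instance of \citet{CKKK12}, which we call $I_k$. It has $k<n$ items. Each agent $i\le k$ values only item $i$, and each of the other agents values every item at $1/k$. Let $\y$ give item $i$ to agent $i$.

In a fair-share outcome, the other agents need a total quantity of at least $k(n-k)/n$. So the first $k$ agents have average utility at most $k/n$, and at least half of them have utility at most $2k/n$. Now take $k=n/(2K)$.

(b) Let $\eta=1/\sqrt n$. The first round is an item that every agent values at $1-\eta$. After it, the deficits add up to at least $\eta$. By Lemma~\ref{lem:doomsday}, their positive parts add up to at most $\eta$. So no deficit is negative, and they add up to exactly $\eta$.

Let $Q$ be the $n/2$ agents with the smallest deficits. In the second and last round, $F_2$ is the convex hull of the vector that gives $\eta$ to every agent of $Q$ and the vectors that give $\eta$ to a single agent outside $Q$. In each of these vectors, all other agents get $0$.

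The agents outside $Q$ still need at least $\eta/2$ in total, so the first vector has weight at most $1/2$. Hence each agent of $Q$ ends with at most $1/n+\eta/2=\eta(\eta+1/2)$, and the others end with at most $1/2+\eta$ in total. Now consider the outcome that picks the first vector in round 2, and divides the first item among the agents outside $Q$ in proportion to their final utilities. It improves every agent by a factor of at least $(1-\eta)/(1/2+\eta)=(2\sqrt n-2)/(\sqrt n+2)$.
\end{proof}

\section{Proofs missing from Section~\ref{sec:other}}\label{app:other}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
Let $s=|q|$, let $M_q$ denote the $q$-mean welfare, and let $\mathbb E$ denote the average over the agents.

\paragraph{Upper bound.}
Let $u_i\ge1/n$ be the algorithm's utilities and let $u_i^*\le1$ be the optimal ones. By Theorem~\ref{thm:nash}, $\mathbb E[u^*/u]\le\alpha=2+2H_n\ln n$. For $q=-\infty$, the ratio is at most $n$ by fair-share. For finite $q$ we show that it is at most $\alpha^{1/(1+s)}n^{s/(1+s)}$.

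If $q>0$, then
\[
(u_i^*)^s\le(u_i^*)^{\frac{s}{1+s}}=(u_i^*/u_i)^{\frac s{1+s}}\,(u_i^s)^{\frac1{1+s}}.
\]
H\"older's inequality gives $M_q(u^*)\le(\alpha M_q(u))^{1/(1+s)}$, and the bound follows from $M_q(u)\ge1/n$.

If $q<0$, then every $u_i^*$ is positive, and
\[
u_i^{-s}=u_i^{-\frac{s^2}{1+s}}\,(u_i^*/u_i)^{\frac s{1+s}}\,\big((u_i^*)^{-s}\big)^{\frac1{1+s}}.
\]
The first factor is at most $n^{s^2/(1+s)}$. By H\"older's inequality and $\mathbb E[(u^*)^{-s}]\ge1$,
\[
\mathbb E[u^{-s}]\le n^{\frac{s^2}{1+s}}\,\alpha^{\frac s{1+s}}\,\mathbb E[(u^*)^{-s}].
\]
Taking $s$-th roots gives the bound.

\paragraph{Lower bound.}
Let $k=\lfloor n^{1/(1+s)}\rfloor$, so $n^{1/(1+s)}/2\le k<n$.

If $q>0$, use the instance $I_k$ from Appendix~\ref{app:lower}. In a fair-share outcome, the first $k$ agents have average utility at most $k/n$, and the others have total utility at most $1$. By concavity,
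\[
\mathbb E[u^s]\le(k/n)^{1+s}+(n-k)^{1-s}/n\le2n^{-s}.
\]
The optimum has $\mathbb E[(u^*)^s]\ge k/n$. The ratio is therefore at least $4^{-1/s}n^{s/(1+s)}$.

If $q<0$, let the first item have value $1$ for $k$ agents and value $1/2$ for the other $n-k$. Afterwards, each of the latter sees an item of value $1/2$ that nobody else values. If the $k$ agents receive a fraction $X$ of the first item, Lemma~\ref{lem:doomsday} gives $\frac{n-k}{n}-\frac{1-X}{2}\le\frac12$, that is, $X\le2k/n$. By convexity, $\mathbb E[u^{-s}]\ge(k/n)(n/2)^s$.

Offline, the $k$ agents can get $1/k$ each and the others $1/2$ each. So
\[
\mathbb E[(u^*)^{-s}]\le k^{1+s}/n+2^s\le2^{1+s},
\]
and the ratio is at least $4^{-1-1/s}n^{s/(1+s)}$. For $q=-\infty$, the same instance with $k=1$ gives a ratio of at least $n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submodular}]
The proofs of Lemma~\ref{lem:key} and of Theorems~\ref{thm:pareto} and~\ref{thm:nash} use normalization only through the inequalities $\sum_tv_{it}\ge1$ and $u_i(\f)\le1$. They also allow $F_t$ to depend on earlier decisions. We reduce to this setting.

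Let $\phi_i$ be the valuation of agent $i$, let $\mathbf x_i$ be her final bundle, and let $\mathbf x_i^{<t}$ be her bundle before round $t$. Her marginal value in round $t$ is
\[
\psi_{it}(\xi)=\phi_i(\mathbf x_i^{<t}+\xi\mathbf e_t)-\phi_i(\mathbf x_i^{<t}),
\]
which is continuous, non-decreasing and concave in $\xi\in[0,1]$. Let $F_t$ be the set of vectors $\f_t\ge0$ for which there are $\xi_i\ge0$ with $\sum_i\xi_i\le1$ and $f_{it}\le\psi_{it}(\xi_i)$ for all $i$. This set is compact and convex. When the algorithm picks $\f_t$, we allocate the corresponding fractions $\xi_i$. Then $u_i(\f)\le\phi_i(\mathbf x_i)\le1$.

By submodularity, $v_{it}=\psi_{it}(1)$ is at least the marginal value of item $t$ given all the earlier items in full. These marginal values add up to $1$, so $\sum_tv_{it}\ge1$. Both algorithms therefore satisfy fair-share.

Now let $\mathbf x^*$ be any allocation, and define $z_{it}=\psi_{it}(x^*_{it})$, so that $\z_t\in F_t$. Raise the coordinates of $\mathbf x_i$ one at a time to $\max\{x_{it},x^*_{it}\}$. By submodularity and monotonicity, the increase in $\phi_i$ from coordinate $t$ is at most $z_{it}$. Hence
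\[
\phi_i(\mathbf x^*_i)\le\phi_i(\mathbf x_i)+u_i(\z).
\]
Summing over the set $S$ of Theorem~\ref{thm:pareto} gives the factor $5$. The same inequality gives $\phi_i(\mathbf x_i^*)/\phi_i(\mathbf x_i)\le1+R_i$, in the notation of Theorem~\ref{thm:nash}. This adds at most $1$ to the right side of~\eqref{eq:weighted} and to the proportional fairness factor, which yields the other two bounds.
\end{proof}

\end{document}
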